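# Reversing photonic frequency correlations with energy-optimal time lenses

Claude

*Autonomous unpublished manuscript*

**Abstract.** An upconversion time lens can turn the frequency anti-correlations of a photon pair into positive correlations, but finite chirp, aperture and phasematching degrade the result. We treat this problem to all orders in the coupling, with finite pulses and finite crystals. An exact sum rule sets a minimum escort energy, and a two-crystal design reaches it asymptotically. To reverse $d$ modes with combined loss and infidelity $\epsilon$, the energy required per crystal lies between $d\ln(1/\epsilon)$ and $[1+o(1)]\,d\ln(20/\epsilon)$ in natural units. For Gaussian pairs of large Schmidt number $K$ it is of order $K\ln^2(1/\epsilon)$, whereas the aperture of a single lens must grow as $K^2$.

---

The usefulness of an energy-time entangled pair depends on the sign of its frequency correlations. Downconversion usually gives anti-correlated frequencies, while tasks such as quantum-enhanced timing call for correlated ones [1]. Inverting the spectrum of one photon converts one kind of state into the other, and temporal imaging can perform this inversion [2]. Donohue, Mastrovich and Resch demonstrated it with a single time lens based on sum-frequency generation (SFG) [3]. Their correlation coefficient changed from $-0.978$ to $+0.909$. The overall efficiency was about 0.2%, and the inferred Schmidt number fell from 4.75 to 2.39. Their first-order theory gives exact reversal only in the limit of infinite chirp, infinite escort bandwidth and unrestricted phasematching.

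Single-photon time lenses have since been built on other platforms [4], and theory has lifted some of these restrictions separately. Unit efficiency is possible when walk-off is neglected [5,6]. A second ideal lens removes the need for a large chirp [7,8]. Finite aperture and phasematching have been treated together at first Magnus order [9], an approximation that fails near complete conversion [10]. Exact solutions with walk-off exist for uniform crystals [11]. A short escort can also invert a spectrum without a lens, provided its inverse group velocity lies midway between those of the input and output [12]. To our knowledge, no previous work determines how much escort energy a faithful reversal requires, or gives a finite time-lens system with an error bound valid at full conversion in the presence of walk-off.

In this work we provide both. We prove a lower bound that holds for every escort shape and poling pattern. We then construct a system whose efficiency and fidelity can both be brought arbitrarily close to one at a fixed chirp, at a cost that matches the bound. The design is explicit for the group velocities assumed in Ref. [3], and its scaling extends to arbitrary group velocities. All results are theoretical.

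We work in the frame of the input signal. With an undepleted escort $g$, the signal and upconverted envelopes obey the standard equations [11]

$$
\partial_z f_1=-iC^*f_3,\qquad (\partial_z+\beta\partial_t)f_3=-iCf_1,\qquad C=\kappa(z)\,g(t-\alpha\beta z). \tag{1}
$$

Here $\beta\ne0$ and $\alpha\beta$ are the walk-offs per unit length of the upconverted light and the escort. The complex nonlinearity $\kappa(z)$ is set by the poling. We measure the escort energy by the dimensionless *strength*

$$
N=\frac1{|\beta|}\int|\kappa(z)|^2dz\int|g(t)|^2dt . \tag{2}
$$

Let $\eta_n$ be the conversion efficiencies of the Schmidt modes of the crystal. First-order theory gives $\sum_n\eta_n\approx N$. In Supplementary Section I we show that, to all orders and including time ordering,

$$
\prod_n(1-\eta_n)=e^{-N}. \tag{3}
$$

Shaping the escort or the poling can therefore redistribute $-\ln(1-\eta_n)$ among the modes, but cannot change its sum. Equation (1) is the hyperbolic Dirac system studied by Nizhnik [13], and Eq. (3) is a pulsed counterpart of the Zakharov–Shabat trace formula [14].

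To judge a device, let $\psi$ be the two-photon state and $\mathcal M$ the transfer operator acting on the signal. Let $R$ be the reversal $\omega\mapsto-\omega$, with frequencies measured from the carrier and fixed delays ignored. Our figure of merit is

$$
Q=|\langle R\psi,\mathcal M\psi\rangle|^2, \tag{4}
$$

the product of the success probability and the fidelity of the output. If $Q\ge1-\epsilon$, both factors are at least $1-\epsilon$. Any probability measured on the output pair, in frequency or in time, is then within $\sqrt\epsilon$ of its value for the exactly reversed state.

Consider any sequence of crystals and passive elements in which only the converted light is passed on from each crystal. If the signal has Schmidt weights $\lambda_0\ge\lambda_1\ge\dots$ and $Q\ge1-\epsilon$, Eq. (3) forces every crystal in the sequence to satisfy

$$
N\ \ge\ \sum_{n=0}^{m-1}\ln\frac{m\lambda_n}{\epsilon}\qquad\text{for all }m\ge1. \tag{5}
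$$

We now describe a system that meets this bound, starting with an escort that travels with the signal ($\alpha=0$). As in Ref. [3], a chirp $A$ denotes a spectral phase $A\omega^2$. The photon passes through

$$
\text{chirp }A\ \to\ \text{upconversion}\ \to\ \text{chirp }2A\ \to\ \text{downconversion}\ \to\ \text{chirp }A,
$$

and leaves at its original wavelength. The first escort is $g(t)=g_0e^{it^2/4A}$ on $-T/2\le t\le T/2+\beta L$ and zero elsewhere, taking $A,\beta,g_0>0$. The second is $g^*(-t)$. The two crystals are identical, with

$$
g_0\kappa(z)=\frac{\sqrt{\mu^2-c^2}}{2\pi\ell}\,\operatorname{sech}\frac z\ell\;\exp\!\Big(\frac{i\mu}{\pi}\ln\cosh\frac z\ell\Big),\qquad |z|\le \frac L2, \tag{6}
$$

where $\mu=c+\gamma$, $\ell=2c/(\pi\beta W)$ and $L=\ell(\gamma+2\ln\mu)$. The free parameters are the time aperture $T$, the acceptance bandwidth $W$, the conversion depth $\gamma\ge1$ and the band-edge sharpness $c\ge1$.

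The ingredients are known. The layout is a temporal telescope [15], and its first half is a bandwidth compressor [16]. Equation (6) implements adiabatic frequency conversion [17] with the solvable Demkov–Kunike profile [18]. The spectral phases of two identical adiabatic passages cancel, as in the double spin echo of magnetic resonance [19].

Together, they make the whole system solvable. We show in Supplementary Section II that, for every input state and every $A>0$,

$$
1-Q\le\Big(\sqrt{18e^{-\gamma}+2p_0}+2\sqrt{p_+}+2\sqrt{p_-}\Big)^2, \tag{7}
$$

while each crystal uses

$$
N\le\Big[\frac{TW}{2\pi}+\frac{c(\gamma+2\ln\mu)}{\pi^2}\Big]\,\gamma\Big(1+\frac{\gamma}{2c}\Big). \tag{8}
$$

Here $p_0$ and $p_\pm$ are the probabilities that the input signal has $|\hat t|>AW$ and $|\hat t\pm2A\hat\omega|>T/2$, respectively.

Let $N_{\min}$ be the least strength per crystal with which any sequence of the above kind achieves $Q\ge1-\epsilon$. First require this for all states whose signal lies among the $d$ modes that fit in a given duration and bandwidth (Supplementary Section II.4). Equations (5), (7) and (8) give

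$$
d\ln\frac1\epsilon\ \le\ N_{\min}\ \le\ [1+o(1)]\,d\ln\frac{20}\epsilon\qquad(d\to\infty). \tag{9}
$$

The gap is less than three per mode, so the ratio of the bounds tends to one as $\epsilon$ is then taken to zero. The lower bound applies even to converting the photon with no control over its shape.

Next take the Gaussian pairs of Ref. [3], with a real joint amplitude, rms signal bandwidth $\sigma$, correlation $\rho_i$ and Schmidt number $K=(1-\rho_i^2)^{-1/2}$. For $K\ge2$ and $\epsilon\le e^{-3}$,

$$
\frac{K-1}{4}\ln^2\frac1\epsilon\ \le\ N_{\min}\ \le\ \Big(K+\frac\Lambda3\Big)\Lambda^2,\qquad \Lambda=\ln\frac{72}{\epsilon}. \tag{10}
$$

Any chirp $A\ge K/\sigma^2$ gives the upper bound. The two sides agree up to a constant factor whenever $K\ge\ln(1/\epsilon)$. Table I compares the design with a single lens, whose time-bandwidth aperture must grow as $K^2$.

| Property | Ideal single lens | Two-crystal system |
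|---|---|---|
| Output correlation with unlimited aperture and full conversion | $-\rho_i\,[1+K^2/(4A^2\sigma^4)]^{-1/2}$ | $-\rho_i$ |
| Chirp $A\sigma^2$ | at least $K^2/[4(2\epsilon)^{1/4}]$ | $K$ suffices |
| Bandwidth to be phasematched | at least $\sigma$ | $K/(4A\sigma)$ |
| Duration × bandwidth at the crystal | at least $K^2/[2(2\epsilon)^{1/4}]$ | at most $0.52K$ |

**Table I. Requirements for reversing a Gaussian pair.** Widths are rms values. The last three rows assume $Q\ge1-\epsilon$ with $\epsilon\le e^{-3}$, and the last column takes $A\ge K/\sigma^2$.

As an example, take the values reported in Ref. [3]: $K=4.75$, a bandwidth of 1.84 THz full width at half maximum, and $A=0.696\ \mathrm{ps}^2$. We assume the state is pure and transform limited. At this chirp even a lossless, perfect single lens has $Q\le0.983$. Our formulas guarantee $Q\ge0.99$ with $T\approx58$ ps, $W/2\pi\approx0.47$ THz, a walk-off $\beta L\approx28$ ps and $N\le540$. Equation (5) with $m=18$ requires $N\ge50$, so at this small $K$ the bounds are still about a factor of eleven apart.

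The scaling does not depend on matching any group velocities. For arbitrary $\alpha$, we show in Supplementary Section III that the same layout with different poling achieves $Q\ge1-\epsilon$ for Gaussian pairs with

$$
N\le\big(|\alpha|+|1-\alpha|\big)\,K\ln^2\frac{100}{\epsilon}+N_0(\epsilon,\alpha), \tag{11}
$$

where $N_0$ is independent of $K$. This poling is defined through inverse scattering and is not given in closed form.

These statements hold within Eq. (1), which omits linear loss, escort depletion, parasitic processes and group-velocity dispersion inside the crystals. The efficiencies are therefore internal ones, unlike the overall figure measured in Ref. [3]. The optimized resource is $N$, so escort energy can still be traded against integrated nonlinearity. Our system has two crystals, and its total strength is twice the value quoted. The lower bound does not cover electro-optic lenses, cavities, or interferometers that recombine converted and unconverted light [20].

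We have shown that finite escorts and finite crystals can reverse the frequency correlations of a photon pair with arbitrarily small loss and distortion, and we have found the asymptotic escort energy needed to do so. Equation (5) uses only the success probability, so it also bounds the cost of bandwidth compression, time-to-frequency conversion and other single-pass operations based on frequency conversion.

---

# Supplementary Material

Section I proves the sum rule and the lower bounds. Section II solves the two-crystal system, fixes its parameters and compares it with a single lens. Section III removes the assumption on the group velocity of the escort.

Throughout, $f(t)=(2\pi)^{-1/2}\int F(\omega)e^{-i\omega t}d\omega$ and $\hat\omega=i\partial_t$. Operators act on the signal alone, and the herald may include any purifying system. We take $\beta>0$, since the other sign follows from $t\mapsto-t$.

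## I. Derivation of the energy bound

### I.1 All-order sum rule

The signal and upconverted rays cross like the paths in a mesh of weak beamsplitters. Walk-off acts in one direction, so the signal-to-signal matrix of the mesh is triangular. Its determinant is then the product of the transmission amplitudes of all the beamsplitters, whatever their phases. This picture suggests Eq. (3), which we now prove in the continuum.

Set $x=t$, $y=\beta z-t$ and $q=C/\beta$. Since $dx\,dy=\beta\,dz\,dt$, Eqs. (1) and (2) become

$$
\partial_yf_1=-iq^*f_3,\qquad \partial_xf_3=-iqf_1,\qquad \iint|q|^2dx\,dy=N. \tag{S1}
$$

The signal enters at $y=-\infty$, and $f_3=0$ at $x=-\infty$. We assume only that $N$ is finite.

Write $w_y(x)=q^*(x,y)$. Integrating the second equation and inserting it into the first gives $\partial_yf_1=-V_yf_1$, where

$$
(V_yf)(x)=w_y(x)\int_{-\infty}^xw_y^*(x')f(x')\,dx',\qquad V_y+V_y^\dagger=|w_y\rangle\langle w_y|. \tag{S2}
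$$

We have $\|V_y\|\le\|w_y\|^2$ and $\int\|w_y\|^2dy=N$. The Dyson series for the propagator $E_y$, defined by $\partial_yE_y=-V_yE_y$ and $E_{-\infty}=1$, therefore converges in norm. So does the series for its inverse.

The operator $\Gamma_y=E_y^\dagger E_y$ is thus invertible, and

$$
\partial_y\Gamma_y=-E_y^\dagger|w_y\rangle\langle w_y|E_y. \tag{S3}
$$

The right side has rank one and an integrable trace norm. Hence $\Gamma_y-1$ is trace class and absolutely continuous in trace norm. Jacobi's formula for the Fredholm determinant gives

$$
\partial_y\ln\det\Gamma_y=\operatorname{tr}\big(\Gamma_y^{-1}\partial_y\Gamma_y\big)=-\operatorname{tr}\big(E_y^{-1}|w_y\rangle\langle w_y|E_y\big)=-\|w_y\|^2, \tag{S4}
$$

so that $\det\Gamma_\infty=e^{-N}$.

The conversion operator $S$ maps an input $f$ to $f_3(\infty,y)=-i\langle w_y,E_yf\rangle$. Integrating Eq. (S3) therefore gives $\Gamma_\infty=1-S^\dagger S$. The $\eta_n$ are the eigenvalues of $S^\dagger S$, which proves Eq. (3). Exchanging $x$ and $y$ proves it for downconversion.

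### I.2 Minimum strength for an entangled input

For any crystal in the sequence we can write $\mathcal M=YSX$, where $X$ and $Y$ are contractions. Each singular value of $\mathcal M$ is at most the corresponding one of $S$. By Eq. (3), the positive operator $G=-\ln(1-\mathcal M^\dagger\mathcal M)$ then has $\operatorname{tr}G\le N$.

Let $|n\rangle$ be the Schmidt modes of the signal. Since $Q\le\|\mathcal M\psi\|^2$,

$$
\epsilon\ \ge\ \sum_n\lambda_n\langle n|e^{-G}|n\rangle\ \ge\ \sum_{n<m}\lambda_ne^{-\langle n|G|n\rangle}\ \ge\ m\Big(e^{-N}\prod_{n<m}\lambda_n\Big)^{1/m}. \tag{S5}
$$

The second step is Jensen's inequality, and the third is the inequality of arithmetic and geometric means. Taking logarithms gives Eq. (5). The choice $\lambda_n=1/d$ and $m=d$ gives the lower bound in Eq. (9).

For a Gaussian pair, Mehler's formula gives $\lambda_n=(1-\nu)\nu^n$ with $\nu=(K-1)/(K+1)$. Equation (5) becomes

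$$
N\ge m\Big[\ln\frac{m(1-\nu)}{\epsilon}-\frac{m-1}2\ln\frac1\nu\Big]. \tag{S6}
$$

Choose $m=\lceil\tfrac12(K-1)\ln(1/\epsilon)\rceil$. For $K\ge2$ and $\epsilon\le e^{-3}$ we have $m(1-\nu)\ge1$. Also $\ln(1/\nu)\le2/(K-1)$, so the subtracted term is at most $\tfrac12\ln(1/\epsilon)$. Hence $N\ge\tfrac m2\ln(1/\epsilon)$, which gives the lower bound in Eq. (10).

## II. Solution of the two-crystal system

### II.1 All-order action of a chirped escort

Define the chirp $D=e^{iA\hat\omega^2}$ and the ideal lens $\Theta=e^{i\hat t^2/4A}$. They satisfy

$$
D^\dagger\hat tD=\hat t+2A\hat\omega,\qquad \Theta^\dagger\hat\omega\Theta=\hat\omega-\hat t/2A. \tag{S7}
$$

The time-domain kernel of $D$ is $e^{i\pi/4}(4\pi A)^{-1/2}e^{-i(t-t')^2/4A}$. It follows that $\mathcal F=D\Theta D$ maps $f$ to a pulse with spectrum $e^{i\pi/4}\sqrt{2A}\,f(-2A\omega)$ and envelope $e^{i\pi/4}F(t/2A)/\sqrt{2A}$. Therefore, for any bounded function $\eta$,

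$$
\mathcal F^2=iR,\qquad \eta(\hat\omega)\,\mathcal F=\mathcal F\,\eta(-\hat t/2A). \tag{S8}
$$

Now set $\alpha=0$ and let the escort $g_0e^{it^2/4A}$ extend over all times. The substitution $\tilde f_1=\Theta f_1$ removes the escort phase from Eq. (1), as is known for this velocity-matched regime [11]. We write $k=g_0\kappa$ and express $f_3$ as a function of $t-\beta z$. Each frequency then evolves independently:

$$
i\partial_z\begin{pmatrix}\tilde F_1\\F_3\end{pmatrix}=\begin{pmatrix}0&k^*e^{i\beta\omega z}\\ke^{-i\beta\omega z}&0\end{pmatrix}\begin{pmatrix}\tilde F_1\\F_3\end{pmatrix}. \tag{S9}
$$

The matrix is Hermitian and traceless, so the propagator through the crystal has the form

$$
U(\omega)=\begin{pmatrix}u&-v^*\\v&u^*\end{pmatrix},\qquad |u|^2+|v|^2=1. \tag{S10}
$$

Upconversion is therefore exactly $v(\hat\omega)\Theta$. This is an ideal lens followed by a filter, as in the low-efficiency theory [21]. Downconversion in an identical crystal, with the escort $g_0e^{-it^2/4A}$, is $-\Theta v^*(\hat\omega)$. The fixed delay between the crystals is absorbed in the timing of the second escort.

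Both filters commute with the central chirp $D^2$, so their phases cancel. With $\eta=|v|^2$, Eq. (S8) gives the transfer operator for unlimited escorts:

$$
\mathcal M^\infty=-D\Theta\,v^*(\hat\omega)D^2v(\hat\omega)\,\Theta D=-\mathcal F\eta(\hat\omega)\mathcal F=-iR\,\eta(-\hat t/2A). \tag{S11}
$$

The system is an exact reversal preceded by a real temporal gate.

### II.2 Efficiency of the finite crystal

We use the Demkov–Kunike solution [18]. Consider a two-level system on the whole line with Rabi frequency $\Omega_0\operatorname{sech}(z/\ell)$ and detuning $\Delta_0+\Delta_1\tanh(z/\ell)$, where $|\Delta_1|>\Omega_0$. Its survival probability is

$$
|u_\infty|^2=\frac{\cosh(\pi\ell\Delta_0)+\cosh\big(\pi\ell\sqrt{\Delta_1^2-\Omega_0^2}\big)}{\cosh(\pi\ell\Delta_0)+\cosh(\pi\ell\Delta_1)}. \tag{S12}
$$

For Eq. (6) without truncation, $\pi\ell\Omega_0=\sqrt{\mu^2-c^2}$, $\pi\ell|\Delta_1|=\mu$ and $\pi\ell|\Delta_0|=2c|\omega|/W$. The expression increases with $|\omega|$, so for $|\omega|\le W/2$,

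$$
|u_\infty|^2\le\frac{2\cosh c}{\cosh c+\cosh\mu}\le4e^{-\gamma}. \tag{S13}
$$

By Duhamel's formula, truncating the crystal changes $U$ in norm by at most

$$
\int_{|z|>L/2}|k|\,dz\le\frac2\pi\sqrt{\mu^2-c^2}\;e^{-L/2\ell}\le e^{-\gamma/2}. \tag{S14}
$$

The finite crystal thus has $|u|\le3e^{-\gamma/2}$ in the band, that is,

$$
1-\eta(\omega)\le9e^{-\gamma}\qquad(|\omega|\le W/2). \tag{S15}
$$

Each escort lasts $T+\beta L$, and $\int|k|^2dz\le(\mu^2-c^2)/(2\pi^2\ell)$. Hence

$$
N\le(T+\beta L)\frac{\mu^2-c^2}{2\pi^2\beta\ell}=\frac{(T+\beta L)W}{2\pi}\,\gamma\Big(1+\frac\gamma{2c}\Big). \tag{S16}
$$

Substituting $\beta LW=2c(\gamma+2\ln\mu)/\pi$ gives Eq. (8).

### II.3 Finite escorts

Suppose the signal entering the first crystal is supported in $|t|\le T/2$. Each term of the Dyson series for Eq. (1) consists of multiplications by functions of time and of delays totalling at most $\beta L$. Both fields therefore remain in $[-T/2,\,T/2+\beta L]$. The finite and unlimited escorts agree there, so they act identically on such a signal. The same holds for an output supported in $|t|\le T/2$ and propagated backwards through the second crystal, since it remains in $[-T/2-\beta L,\,T/2]$.

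We compare the two halves of the system at the middle of the central chirp. Let $X_1$ be $\psi$ propagated forwards to that point, and let $X_2$ be $-iR\psi$ propagated backwards to it. We keep their unconverted parts in two mutually orthogonal registers. Then $X_1$ and $X_2$ are unit vectors, and

$$
\langle X_2,X_1\rangle=\langle-iR\psi,\mathcal M\psi\rangle. \tag{S17}
$$

Let $X_1^\infty$ and $X_2^\infty$ be the same vectors for unlimited escorts. By Eq. (S7), the parts of $D\psi$ and $D^\dagger R\psi$ outside $|t|\le T/2$ have squared norms $p_+$ and $p_-$. Both evolutions preserve norms, and they agree on the parts inside. Thus

$$
\|X_1-X_1^\infty\|\le2\sqrt{p_+},\qquad\|X_2-X_2^\infty\|\le2\sqrt{p_-}. \tag{S18}
$$

Equations (S11) and (S15) give

$$
\|X_1^\infty-X_2^\infty\|^2=2\big\langle\psi,[1-\eta(-\hat t/2A)]\psi\big\rangle\le18e^{-\gamma}+2p_0. \tag{S19}
$$

Finally, with $\delta=\|X_1-X_2\|$ we have $\operatorname{Re}\langle X_2,X_1\rangle=1-\delta^2/2$, so

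$$
Q\ge(1-\delta^2/2)^2\ge1-\delta^2. \tag{S20}
$$

Bounding $\delta$ by the triangle inequality proves Eq. (7).

### II.4 Choice of parameters

*Signals of given duration and bandwidth.* Among waveforms supported in $|t|\le\tau/2$, the prolate spheroidal functions diagonalize the fraction of energy in $|\omega|\le\Omega/2$. Let $\mathcal H_d$ be the span of those for which this fraction exceeds $1-p$, where $\sqrt p=\sqrt\epsilon/200$. At fixed $p$, its dimension is $d=\Omega\tau/2\pi+O(\ln\Omega\tau)$ as $\Omega\tau\to\infty$ [22].

Choose $W=\tau/2A$ and $T=2A\Omega$, with $A$ large enough that $\tau^2/16A\le\sqrt p$. For any state whose signal lies in $\mathcal H_d$ we then have $p_0=0$. By Eq. (S7), $p_\pm$ is the probability of $|\hat\omega|>\Omega/2$ in the state $\Theta^{\mp1}\psi$. Since $\|(\Theta^{\mp1}-1)\psi\|\le\tau^2/16A$, it follows that $\sqrt{p_\pm}\le2\sqrt p$.

With $\gamma=\ln(20/\epsilon)$, Eq. (7) gives

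$$
1-Q\le(\sqrt{0.9}+0.04)^2\epsilon<\epsilon .
$$

Taking $c=\sqrt d$ and $TW=\Omega\tau$ in Eq. (8) gives $N\le\gamma\,[d+O(\sqrt d\ln d)]$ at fixed $\epsilon$. This is the upper bound in Eq. (9).

*Gaussian pairs.* For a real Gaussian joint amplitude, the signal has rms duration $\sigma_t=K/2\sigma$, and $\hat t$ is uncorrelated with both photon frequencies. Every linear combination of $\hat t$ and $\hat\omega$ is normally distributed. It lies more than $r$ standard deviations from zero with probability at most $e^{-r^2/2}$. Choose

$$
\gamma=c=\Lambda,\qquad r=\sqrt{2\Lambda},\qquad T=2r\sqrt{\sigma_t^2+4A^2\sigma^2},\qquad W=r\sigma_t/A. \tag{S21}
$$

Then $p_0,p_\pm\le e^{-\Lambda}$, and Eq. (7) gives

$$
1-Q\le(4+\sqrt{20})^2e^{-\Lambda}<72e^{-\Lambda}=\epsilon .
$$

Equation (8) becomes

$$
N\le\frac3\pi K\Lambda^2\sqrt{1+\frac{K^2}{16A^2\sigma^4}}+\frac{3\Lambda^2}{2\pi^2}\big[\Lambda+2\ln(2\Lambda)\big]. \tag{S22}
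$$

For $A\ge K/\sigma^2$, the square root is at most $\sqrt{17}/4<\pi/3$. For $\epsilon\le e^{-3}$ we have $2\ln(2\Lambda)\le\Lambda$, so the last term is below $\Lambda^3/3$. This proves the upper bound in Eq. (10). The design values in the main-text example follow from Eqs. (S21) and (S22) with $\sigma=4.91\ \mathrm{ps}^{-1}$ and $\epsilon=0.01$.

### II.5 Comparison with a single lens

The scheme of Ref. [3] applies a chirp $A$ followed by the lens $\Theta^2$. Suppose this lens is lossless and has unlimited aperture. By Eq. (S7), the output frequency is $-\hat\omega-\hat t/A$. Its variance is $\sigma^2[1+K^2/(4A^2\sigma^4)]$, while its covariance with the herald frequency only changes sign. This gives the correlation in Table I.

At a fixed herald frequency, the output frequency has the same mean as in $R\psi$. Its variance exceeds the target value $\sigma^2/K^2$ by a factor $1+h$, where $h=K^4/(4A^2\sigma^4)$. The overlap of two amplitudes is at most the overlap of their moduli. Whatever spectral phase is applied afterwards, a Gaussian integral therefore gives

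$$
Q\le\frac{2\sqrt{1+h}}{2+h}. \tag{S23}
$$

The parameters of Ref. [3] give $h=0.452$ and $Q\le0.983$.

If $Q\ge1-\epsilon$, squaring Eq. (S23) gives $h/(2+h)\le\sqrt{2\epsilon}$. For $\epsilon\le1/8$ this implies $h\le4\sqrt{2\epsilon}$, or

$$
A\sigma^2\ge \frac{K^2}{4(2\epsilon)^{1/4}} .
$$

This is a quantitative form of the far-field condition of Ref. [7]. The photon lasts at least $2A\sigma$ at the crystal and has an upconverted bandwidth of at least $\sigma$. In our system these widths are $(\sigma_t^2+4A^2\sigma^2)^{1/2}$ and $\sigma_t/2A$, which completes Table I.

The larger aperture has a cost in energy. The trace formula for Eq. (S9) states that [14]

$$
\frac1\beta\int|k|^2dz\ \ge\ -\frac1{2\pi}\int\ln\big(1-|v|^2\big)\,d\omega, \tag{S24}
$$

with equality when there are no bound states. A flat-top escort of duration $T$ that gives $|v|^2\ge1-\epsilon$ over a band $W$ thus needs $N\ge(TW/2\pi)\ln(1/\epsilon)$, whatever the poling. For a single lens whose aperture covers the photon, this grows at least as $K^2$.

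## III. Arbitrary group velocities

For general $\alpha$, the escort phase separates according to

$$
(t-\alpha\beta z)^2=(1-\alpha)t^2+\alpha(t-\beta z)^2-\alpha(1-\alpha)\beta^2z^2. \tag{S25}
$$

For the escorts $g_0e^{\pm it^2/4A}$, we cancel the last term with the poling

$$
g_0\kappa(z)=k(z)\,e^{\pm i\alpha(1-\alpha)\beta^2z^2/4A}.
$$

The first two terms are constant along the rays of $f_1$ and $f_3$, respectively. They can be absorbed into those fields, which again yields Eq. (S9). With unlimited escorts, the two crystals therefore act as

$$
S_\uparrow=\Theta^{\alpha}\,v(\hat\omega)\,\Theta^{1-\alpha},\qquad S_\downarrow=-\Theta^{1-\alpha}\,v^*(\hat\omega)\,\Theta^{\alpha}. \tag{S26}
$$

The phases of the two filters no longer cancel, so we make each filter real. We use the inverse scattering theorem for Eq. (S9) [14]: every Schwartz function $v$ with $|v|<1$ on the real line arises from a Schwartz coupling $k$ without bound states, for which Eq. (S24) is an equality. The same theorem underlies minimum-energy pulse design in magnetic resonance [23].

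Let $\Lambda'=\ln(100/\epsilon)$ and $p=e^{-\Lambda'}$. Fix a smooth function $v_0(\xi)$ with $0\le v_0\le\sqrt{1-p}$, equal to $\sqrt{1-p}$ for $|\xi|\le\frac12$ and to zero for $|\xi|\ge\frac34$. Let $k_0(\zeta)$ be the corresponding coupling for $\beta=1$. Truncate it to $|\zeta|\le\zeta_0/2$, with $\zeta_0$ large enough that the discarded part has $\int|k_0|\,d\zeta\le p$. The length $\zeta_0$ depends only on $\epsilon$.

Now take $k(z)=\beta Wk_0(\beta Wz)$, so that $\beta L=\zeta_0/W$. Without truncation this would give $v(\omega)=v_0(\omega/W)$. Duhamel's formula and the equality in Eq. (S24) give

$$
1-\operatorname{Re}v\le2p\quad(|\omega|\le W/2),\qquad \frac1\beta\int|k|^2dz\le\frac{3W\Lambda'}{4\pi}. \tag{S27}
$$

For the forward vector of Section II.3, Eq. (S7) shows that the filter acts on the variable $\alpha\hat\omega-(1-\alpha)\hat t/2A$ of $\psi$. For the backward vector, it acts on $\alpha\hat\omega+(1-\alpha)\hat t/2A$ of $R\psi$. For a Gaussian pair the two have equal variance. With $r=\sqrt{2\Lambda'}$, choose

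$$
T=2r\sqrt{\sigma_t^2+4A^2\sigma^2},\qquad W=2r\sqrt{\alpha^2\sigma^2+\frac{(1-\alpha)^2\sigma_t^2}{4A^2}}. \tag{S28}
$$

The probability of missing either aperture is then at most $p$ in each crystal.

If $v$ were identically one, $X_1^\infty$ and $X_2^\infty$ would both equal $\mathcal F\psi$. In general, each has overlap $\langle v\rangle$ with $\mathcal F\psi$, where the average is over its own filter variable. Outside the band, $1-\operatorname{Re}v\le2$. Hence

$$
\|X_j^\infty-\mathcal F\psi\|^2=2\langle1-\operatorname{Re}v\rangle\le8p,\qquad j=1,2. \tag{S29}
$$

Cut both escorts to $|t|\le T/2+(1+|\alpha|/2)\beta L$. This interval contains every value of $t-\alpha\beta z$ reached in the support argument of Section II.3, so Eq. (S18) still holds. Equation (S20) then gives

$$
1-Q\le(4+2\sqrt8)^2p<100p=\epsilon .
$$

It remains to count the cost. By Eq. (S27),

$$
N\le\frac{3\Lambda'}{4\pi}\big[TW+(2+|\alpha|)\zeta_0\big]. \tag{S30}
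$$

For $\alpha\ne0,1$, choose $4A^2=|1-\alpha|\sigma_t^2/(|\alpha|\sigma^2)$. Since $\sigma\sigma_t=K/2$, this gives

$$
TW=4\Lambda'K\big(|\alpha|+|1-\alpha|\big).
$$

For $\alpha=0$ or $\alpha=1$, a sufficiently large or small $A$, respectively, brings $TW$ within a factor $\pi/3$ of this value. In every case Eq. (11) follows, with $N_0=3\Lambda'(2+|\alpha|)\zeta_0/4\pi$.
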